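\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\E}[1]{\mathcal{E}_{#1}}
\newcommand{\rR}{r_{\R}}
\newcommand{\ko}{\mathsf{ko}}
\newcommand{\KO}{\mathsf{KO}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\kgl}{\mathsf{kgl}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\MSL}{\mathsf{MSL}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\MO}{\mathsf{MO}}
\newcommand{\MZ}{\mathsf{M}\Z}
\newcommand{\MZt}{\widetilde{\mathsf{M}}\Z}
\newcommand{\HH}{\mathsf{H}}
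\newcommand{\LR}{\mathsf{L}(\R)}
\newcommand{\kotop}{\ko^{\mathsf{top}}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\THH}{\mathsf{THH}}

\begin{document}

\title[The real realization of very effective Hermitian K-theory]{A short computation of the real Betti realization of very effective Hermitian K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannwart described the real Betti realization of very effective Hermitian K-theory $\ko$ by a 2-local fracture square of $\E1$-rings, and deduced that it is the connective L-theory of $\R$. We give a short proof of both results. The divisibility of the realized Bott element is read off from an asymptotic Euler characteristic, with no differential to compute. The 2-local $\E1$-structure turns out to be forced by the homotopy ring, so that no special linear orientation is needed.
\end{abstract}
\keywords{Real Betti realization, very effective Hermitian K-theory, L-theory.}

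\maketitle

\section*{Introduction}

Taking real points of smooth $\R$-schemes extends to a symmetric monoidal functor $\rR\colon\mathsf{SH}(\R)\to\mathsf{Sp}$ from motivic spectra to spectra, called real Betti realization. It turns motivic ring spectra into topological ones, and one would like to recognize the results. For the periodic K-theories much information is lost: algebraic K-theory $\KGL$ is sent to zero, and Hermitian K-theory $\KO$ to real topological K-theory with $2$ inverted \cite[Lem.\ 3.9]{BH}. The very effective cover $\ko$ of $\KO$ does retain information at the prime $2$. Its realization was determined by Bannwart \cite[Thms.\ 1 and 2]{Ban}, and the purpose of this article is to give a simpler proof of the following two theorems from that work.

Write $\kotop$ for connective real topological K-theory, $\beta_4$ for a generator of $\pi_4\kotop$, and $\ch$ for the Chern character. For a commutative ring $\Lambda$, write $\HH\Lambda[t^4]$ for the free $\E1$-$\HH\Lambda$-algebra on a class $t^4$ of degree $4$.

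\begin{introthm}\label{thm:square}
The graded ring $\pi_*(\rR\ko)$ is polynomial over $\Z$ on a class $x$ of degree $4$, and $\rR\ko$ fits into a Cartesian square of $\E1$-rings with the indicated effect on $\pi_4$:
\[\begin{tikzcd}[row sep=2.5em, column sep=4em]
\rR\ko \arrow[r,"x\mapsto\beta_4/2"]\arrow[d,"x\mapsto t^4"'] & \kotop[1/2]\arrow[d,"\ch"',"\beta_4/2\mapsto t^4"]\\
\HH\Z_{(2)}[t^4]\arrow[r,"t^4\mapsto t^4"'] & \HH\Q[t^4].
\end{tikzcd}\]
\end{introthm}

\begin{introthm}\label{thm:L}
As an $\E1$-ring, $\rR\ko$ is equivalent to the connective L-theory spectrum $\LR_{\geq0}$.
\end{introthm}

The fracture square for L-theory is due to Hebestreit, Land and Nikolaus \cite[\S1.1]{HLN}, who refined the 2-local splitting of Taylor and Williams \cite{TW}. Whether Theorem \ref{thm:L} holds for $\E\infty$-rings is asked in \cite{Ban}; we do not address that question.

\medskip
\textbf{Strategy for the proof.} We keep the outline of \cite{Ban}. One identifies $\rR\ko$ away from $2$, computes its homotopy ring from the Wood sequence, locates the generator $x$ by means of the Bott element $\beta\in\pi_{8,4}\ko$, and glues. Our Propositions \ref{prop:away} and \ref{prop:ring} are condensed forms of arguments given there. The three laborious steps are replaced as follows.
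\begin{itemize}[leftmargin=*]
\item \emph{The equality $\rR(\beta)=\pm16x$.} In \cite{Ban} this comes from two multiplicative spectral sequences, whose pairings and differentials have to be determined. We note instead that if $\rR(\beta)=ax$, then $\rR(\ko/\beta)$ has homotopy $\Z/a$ in \emph{every} positive degree divisible by $4$. So $|a|$ is detected by the growth of an alternating sum, which is additive in cofiber sequences, much as a Herbrand quotient is multiplicative.
\item \emph{The 2-local ring structure.} In \cite{Ban} this uses an $\E\infty$-orientation $\MSL\to\ko$, the multiplicative equivalence $\rR\MSL\simeq\MSO$ from the companion paper \cite{Ban2}, and the Hopkins--Mahowald theorem. We show that \emph{every} $\E\infty$-ring with homotopy ring $\Z_{(2)}[x]$, $|x|=4$, is $\HH\Z_{(2)}[t^4]$ as an $\E1$-ring. The obstruction theory is that of Lazarev \cite{Laz} and Dugger--Shipley \cite{DS}, and the obstruction groups vanish by B\"okstedt's calculation of $\THH(\Z)$.
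\item \emph{The vanishing of the realized Bott element of $\kgl$.} In \cite{Ban} this is a calculation with motivic Steenrod squares. Here it follows from $\pi_1\MO=0$. Geometric fixed points of quotients of Real bordism are treated in a similar way in \cite[\S7]{HHR}.
\end{itemize}
No result of \cite{Ban} or \cite{Ban2} is assumed.

\medskip
\textbf{Organization of the article.} Section \ref{sec:prelim} states the known results that we use. Section \ref{sec:classical} computes the realizations of the spectra from which $\ko$ is built, and of $\ko[1/2]$. Theorems \ref{thm:square} and \ref{thm:L} are proved in Section \ref{sec:ko}.

\medskip
\textbf{Conventions.}
\begin{itemize}[leftmargin=*]
\item We use $\infty$-categories as in \cite{HA}. The base field is $\R$.
\item For a motivic spectrum $E$ we put $\pi_{p,q}E=[S^{p,q},E]$, and $\Gamma E$ is the spectrum of maps from the unit $\unit$ to $E$. The functor $\rR$ preserves colimits and sends $S^{p,q}$ to $\Sph^{p-q}$, so a class $y\in\pi_{p,q}E$ gives $\rR(y)\in\pi_{p-q}\rR E$.
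\item Motivic Eilenberg--Mac Lane spectra are written $\MZ$ and $\MZ/2$; the letter $\HH$ is kept for topological ones.
\item We abbreviate $R:=\rR\ko$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Recollections about very effective spectra and real realization}

The very effective spectra are generated under colimits by the $\Sigma^\infty_+X$ with $X$ smooth. Hence their realizations are connective. We write $\tilde f_nE\to E$ for the universal map from the $\Sigma^{2n,n}$-suspension of a very effective spectrum, and $\tilde s_nE$ for the cofiber of $\tilde f_{n+1}E\to\tilde f_nE$. The functor $\tilde f_0$ is lax symmetric monoidal, so $\ko=\tilde f_0\KO$ and $\kgl=\tilde f_0\KGL$ are $\E\infty$-rings. Here $\KO$ has the $\E\infty$-structure of \cite[Def.\ 8.1.1]{CHN}, as in \cite{Ban}.

For $p\geq q\geq0$ the sphere $S^{p,q}$ is very effective, so $\pi_{p,q}\tilde f_0E=\pi_{p,q}E$. In particular, the invertible Bott elements of $\KO$ and $\KGL$ lift to classes $\beta\in\pi_{8,4}\ko$ and $\beta_\KGL\in\pi_{2,1}\kgl$.

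Let $\rho=[-1]\in\pi_{-1,-1}\unit$, and let $\eta\in\pi_{1,1}\unit$ be the Hopf map. They satisfy Morel's relation $\eta(2+\rho\eta)=0$ \cite[\S6]{Mor}. Looking at real points gives $\rR(\rho)=\pm1$ and $\rR(\eta)=\pm2$.

\begin{thm}[{\cite[Thm.\ 35 and \S10]{Bac18}}]\label{thm:rho}
The natural lax symmetric monoidal map $\Gamma E\to\rR E$ is an equivalence whenever $\rho$ acts invertibly on $E$. Thus $\pi_n\rR E\cong\pi_{n,0}E[\rho^{-1}]$ for all $E$, compatibly with products, and this group depends only on the homotopy module $\underline\pi_n(E)_*$.
\end{thm}

If $\eta$ acts invertibly on $E$, then $\rho\eta=-2$ on $E$, and inverting $\rho$ amounts to inverting $2$. Therefore
\begin{equation}\label{eq:eta}
(\Gamma E)[1/2]\xrightarrow{\ \simeq\ }\rR E\qquad\text{if $\eta$ acts invertibly on $E$.}
\end{equation}

\subsection{Recollections about K-theory and L-theory}

We use the following facts.
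\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=3pt]
\item\label{F:coh} One has $\pi_{*,*}\MZ/2=\F_2[\tau,\rho]$, with $\tau\in\pi_{0,-1}$ \cite{Voe}.

\item\label{F:MGL} Algebraic cobordism $\MGL$ is very effective \cite[Thm.\ 5.7]{SO}, and $\rR\MGL\simeq\MO$ as spectra \cite[Cor.\ 4.7]{BH}.

\item\label{F:seq} There are cofiber sequences \cite[Props.\ 7 and 11]{ARO}
\[\Sigma^{2,1}\kgl\xrightarrow{\beta_\KGL}\kgl\longrightarrow\MZ,\qquad
\Sigma^{1,1}\ko\xrightarrow{\ \eta\ }\ko\longrightarrow\kgl.\]
The right-hand maps are the projection to the zeroth slice and the forgetful map. Both are ring maps \cite{GRSO,CHN}.

\item\label{F:slices} There is a cofiber sequence $\Sigma^{1,0}\MZ/2\to\tilde s_0\KO\to\MZt$, and
\[\tilde s_1\KO\simeq\Sigma^{2,1}\MZ/2,\qquad\tilde s_2\KO\simeq\Sigma^{4,2}\MZ,\qquad\tilde s_3\KO\simeq0.\]
The homotopy module $\underline\pi_n(\MZt)_*$ is that of $\unit$ for $n=0$ and that of $\MZ$ for $n\neq0$ \cite[Thms.\ 16 and 17]{Bac17}.

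\item\label{F:KW} The $\E\infty$-ring $\KW=\KO[\eta^{-1}]$ represents L-theory. In particular $\Gamma\KW\simeq\LR$ as $\E\infty$-rings. Indeed, $\KW$ is constructed in \cite[Def.\ 8.1.1]{CHN} by applying a lax symmetric monoidal functor to L-theory, and the resulting comparison map is an equivalence by \cite[Cor.\ 8.1.8]{CHN}. For its description as $\KO[\eta^{-1}]$, see also \cite{KRO}.

\item\label{F:top} One has $\pi_*\LR=\Z[b^{\pm1}]$ with $|b|=4$, and $\pi_*\kotop[1/2]=\Z[1/2][\beta_4]$. There is an $\E\infty$-equivalence $\tau_\R\colon\kotop[1/2]\to\LR_{\geq0}[1/2]$ with $\tau_\R(\beta_4)=8b$ \cite[Thm.\ A and Ex.\ 9.2]{LNS}. The Adams operation $\psi^2$ is an $\E\infty$-automorphism of $\kotop[1/2]$ with $\psi^2(\beta_4)=4\beta_4$ (see \cite{Dav} or \cite[\S8]{LNS}).
\end{enumerate}

\subsection{Free $\E1$-algebras}

Let $\Sph[t^4]=\bigvee_{j\geq0}\Sph^{4j}$ be the free $\E1$-ring on a class of degree $4$. By base change, $\HH\Lambda[t^4]=\HH\Lambda\wedge\Sph[t^4]$, and its homotopy ring is $\Lambda[t^4]$.

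\begin{Lemma}\label{lem:rational}
Let $A$ be an $\E1$-ring and $y\in\pi_4A$ a class with $\pi_*A\otimes\Q=\Q[y]$. Then there is an $\E1$-map $A\to\HH\Q[t^4]$ sending $y$ to $t^4$, and it is unique up to homotopy.
\end{Lemma}
\begin{proof}
The $\E1$-map $\Sph[t^4]\to A$ classifying $y$ is a rational equivalence. So $A$ and $\Sph[t^4]$ have the same space of $\E1$-maps to the rational ring $\HH\Q[t^4]$.
\end{proof}

For $A=\kotop[1/2]$ and $y=\beta_4/2$, this map is the Chern character $\ch$, because $\beta_4$ complexifies to twice the square of the complex Bott class.

\section{The real realizations of some related motivic spectra}\label{sec:classical}

\subsection{The real realizations of $\MZ/2$, $\MZ$, $\kgl$ and $\MZt$}

We only need homotopy groups and their products. One observation, applied twice, leads from $\MZ/2$ to $\kgl$.

\begin{Lemma}\label{lem:half}
Let $d\geq1$, and let $\Sigma^{d-1}A\to A\to B$ be a cofiber sequence in which $A$ is connective, the first map is zero on homotopy groups, and the second is a ring map. If $\pi_*B=\F_2[u]$ with $|u|=d$, then $\pi_*A$ maps isomorphically onto $\F_2[u^2]$.
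\end{Lemma}
\begin{proof}
The sequences $0\to\pi_nA\to\pi_nB\to\pi_{n-d}A\to0$ are exact. So $\pi_nA=0$ unless $d$ divides $n$, and $\dim\pi_{jd}A+\dim\pi_{(j-1)d}A=1$ for $j\geq0$. Since $\pi_{-d}A=0$, the dimensions for $j=0,1,2,\dots$ are $1,0,1,\dots$.
\end{proof}

\begin{Prop}\label{prop:EM}
For a class $t$ of degree $1$, there are ring isomorphisms
\[\pi_*\rR(\MZ/2)\cong\F_2[t],\qquad\pi_*\rR\MZ\cong\F_2[t^2],\qquad\pi_*\rR\kgl\cong\F_2[t^4].\]
Moreover, $\pi_0\rR\MZt\cong\Z$, and $\pi_n\rR\MZt\cong\pi_n\rR\MZ$ for $n\neq0$.
\end{Prop}
\begin{proof}
The first isomorphism, with $t=\tau/\rho$, follows from Theorem \ref{thm:rho} and \ref{F:coh}. The assertion about $\MZt$ follows from Theorem \ref{thm:rho} and \ref{F:slices}.

As $\MGL$ is very effective, the orientation of $\KGL$ lifts to a ring map $\MGL\to\kgl$. Its image on $\pi_{2,1}$ contains $\beta_\KGL$, which up to sign is a coefficient of the formal group law of $\KGL$. Now consider the ring maps $\rR\MGL\to\rR\kgl\to\rR\MZ$. Since $\pi_0\MO=\F_2$ and $\pi_1\MO=0$, we get $2=0$ in $\pi_0\rR\MZ$ and $\rR(\beta_\KGL)=0$ in $\pi_1\rR\kgl$. So Lemma \ref{lem:half} applies, first with $d=1$ and then with $d=2$, to
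\[\rR\MZ\xrightarrow{\ 2\ }\rR\MZ\longrightarrow\rR(\MZ/2)\qquad\text{and}\qquad
\Sigma\rR\kgl\xrightarrow{\rR(\beta_\KGL)}\rR\kgl\longrightarrow\rR\MZ.\qedhere\]
\end{proof}

\subsection{The real realization of $\ko$ away from $2$}

\begin{Prop}\label{prop:away}
There is an $\E\infty$-map $\varphi\colon R\to\LR_{\geq0}[1/2]$ which is an equivalence after inverting $2$ and sends $\rR(\beta)$ to $\pm16b$.
\end{Prop}
\begin{proof}
By \eqref{eq:eta} and \ref{F:KW}, $\rR\KW\simeq\LR[1/2]$ as $\E\infty$-rings. Since $R$ is connective, the realization of $\ko\to\KW$ lifts to the connective cover; call the lift $\varphi$.

The map $\ko\to\KO$ is bijective on $\pi_{n+m,m}$ for $n,m\geq0$. Taking the colimit over $m$ along $\eta$, we see that $\ko[\eta^{-1}]\to\KW$ is bijective on $\pi_{n,0}$ for $n\geq0$. By \eqref{eq:eta}, its realization is bijective on $\pi_n$ for $n\geq0$. As $\rR(\eta)=\pm2$, we have $\rR(\ko[\eta^{-1}])=R[1/2]$. Hence $\varphi[1/2]$ is an equivalence.

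Finally, $\eta^{-4}\beta\in\pi_{4,0}\KW$ is a unit of the ring $\pi_{*,0}\KW=\Z[b^{\pm1}]$, so it equals $\pm b$. Realizing the equation $\beta=\pm\eta^4b$ gives the last claim.
\end{proof}

\section{The real realization of $\ko$}\label{sec:ko}

Let $C=\rR(\ko/\beta)$, the cofiber of multiplication by $\rR(\beta)\colon\Sigma^4R\to R$. We use it twice: to show that $R$ is of finite type, and to compute $\rR(\beta)$.

\begin{Lemma}\label{lem:layers}
The spectrum $C$ has a finite filtration whose layers are
\[\rR\MZt,\qquad\Sigma\rR(\MZ/2),\qquad\Sigma\rR(\MZ/2),\qquad\Sigma^2\rR\MZ.\]
\end{Lemma}
\begin{proof}
We have $\tilde f_4\Sigma^{8,4}\simeq\Sigma^{8,4}\tilde f_0$ by definition, and $\beta\colon\Sigma^{8,4}\KO\to\KO$ is an equivalence. So $\beta\colon\Sigma^{8,4}\ko\to\ko$ is the natural map $\tilde f_4\KO\to\tilde f_0\KO$. Its cofiber is filtered by $\tilde s_0\KO,\dots,\tilde s_3\KO$. Apply \ref{F:slices} and realize.
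\end{proof}

\subsection{The homotopy ring of $\rR\ko$}

\begin{Prop}\label{prop:ring}
The group $\pi_4R$ is infinite cyclic, and $\pi_*R=\Z[x]$ for either generator $x$.
\end{Prop}
\begin{proof}
Each $\pi_nC$ is finitely generated, by Lemma \ref{lem:layers} and Proposition \ref{prop:EM}. Since $R$ is connective, the exact sequences $\pi_{n-4}R\to\pi_nR\to\pi_nC$ show inductively that each $\pi_nR$ is finitely generated.

The second sequence of \ref{F:seq} realizes to $R\xrightarrow{\pm2}R\to\rR\kgl$. This gives exact sequences
\[0\longrightarrow(\pi_nR)/2\longrightarrow\pi_n\rR\kgl\longrightarrow(\pi_{n-1}R)[2]\longrightarrow0,\]
where $[2]$ denotes the kernel of multiplication by $2$. If $4\nmid n$, the middle term is zero, so $\pi_nR$ is finite of odd order and $\pi_{n-1}R$ has no 2-torsion. For every $m$, one of $m$ and $m+1$ is not divisible by $4$. Hence $\pi_*R$ has no 2-torsion, and the ring map $(\pi_*R)/2\to\pi_*\rR\kgl=\F_2[t^4]$ is bijective.

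By Proposition \ref{prop:away}, $\pi_*R$ now embeds in $(\pi_*R)[1/2]\cong\Z[1/2][b]$. So $\pi_4R$ is infinite cyclic. A generator $x$ reduces to $t^4$ modulo $2$, and is a unit multiple of $b$ after inverting $2$. Thus $\Z[x]\to\pi_*R$ is bijective modulo $2$ and after inverting $2$. Being a map of finitely generated free abelian groups in each degree, it is bijective.
\end{proof}

\subsection{The Bott element}

\begin{Prop}\label{prop:bott}
We have $\rR(\beta)=\pm16x$. Consequently $\varphi(x)=\pm b$.
\end{Prop}
\begin{proof}
Call a spectrum $X$ \emph{small} if the groups $\pi_nX$ for $n\geq1$ are finite of bounded order. For such $X$, put
\[\chi_N(X)=\sum_{n=1}^N(-1)^n\log_2|\pi_nX|.\]
Let $X\to Y\to Z$ be a cofiber sequence with $X$ and $Z$ small. Then $Y$ is small, and there is an exact sequence of finite groups
\[0\to K\to\pi_NX\to\pi_NY\to\pi_NZ\to\dots\to\pi_1X\to\pi_1Y\to\pi_1Z\to Q\to0.\]
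The orders of $K\subseteq\pi_NX$ and of the quotient $Q$ of $\pi_1Z$ are bounded independently of $N$. Hence
\[\chi_N(Y)=\chi_N(X)+\chi_N(Z)+O(1)\qquad\text{as }N\to\infty.\]

By Proposition \ref{prop:EM}, the four layers of $C$ are small. In positive degrees, $\rR\MZt$ and $\Sigma^2\rR\MZ$ have homotopy $\Z/2$ in each even degree and $0$ in each odd degree, so each contributes $\lfloor N/2\rfloor$. The spectrum $\Sigma\rR(\MZ/2)$ has homotopy $\Z/2$ in each positive degree, so it contributes $O(1)$. Therefore
\[\chi_N(C)=N+O(1).\]

On the other hand, write $\rR(\beta)=ax$ with $a\in\Z$. Proposition \ref{prop:away} shows that $a\neq0$, so $\pi_*C\cong\Z[x]/(ax)$ and
\[\chi_N(C)=\lfloor N/4\rfloor\log_2|a|.\]
Comparing the two expressions gives $\log_2|a|=4$. Finally, $\varphi(\rR(\beta))=\pm16b$ gives $\varphi(x)=\pm b$.
\end{proof}

From now on we fix the sign of $x$ so that $\varphi(x)=b$.

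\subsection{A 2-local fracture square}

The next two statements are purely topological. We use B\"okstedt's theorem that $\THH_{2j-1}(\Z)\cong\Z/j$ and $\THH_{2j}(\Z)=0$ for $j\geq1$; see \cite[Thm.\ 1.1]{LM}.

\begin{Lemma}\label{lem:unit}
Let $A$ be a connective $\E1$-ring with $\pi_0A=\Z_{(2)}$ whose homotopy is concentrated in degrees divisible by $4$. Then there is an $\E1$-map $\HH\Z\to A$.
\end{Lemma}
\begin{proof}
We lift $\HH\Z\to\HH\Z_{(2)}=A_{\leq0}$ through the Postnikov tower of $A$. Let $n=4i>0$, and let $M=\pi_nA$, a $\Z_{(2)}$-module. The map $A_{\leq n}\to A_{\leq n-1}$ is a square-zero extension by $\Sigma^n\HH M$ \cite[Cor.\ 7.4.1.28]{HA}. The $\E1$-cotangent complex of $\HH\Z$ is the fiber $I$ of the multiplication $\HH\Z\wedge\HH\Z\to\HH\Z$ \cite[Thm.\ 7.3.5.1]{HA}. So the obstruction to lifting a map $\HH\Z\to A_{\leq n-1}$ lies in
\[[I,\Sigma^{n+1}\HH M]_{\HH\Z\wedge\HH\Z}\cong[\HH\Z,\Sigma^{n+2}\HH M]_{\HH\Z\wedge\HH\Z}\cong[\THH(\Z),\Sigma^{n+2}\HH M]_{\HH\Z},\]
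where subscripts indicate maps of modules. The first isomorphism holds because $\HH M$ has no negative homotopy. The second holds because the discrete bimodule $\HH M$ is restricted from an $\HH\Z$-module along the multiplication. By universal coefficients, the last group is
\[\mathrm{Hom}(\THH_{4i+2}(\Z),M)\oplus\mathrm{Ext}(\THH_{4i+1}(\Z),M)=\mathrm{Ext}(\Z/(2i+1),M),\]
and this vanishes since $2i+1$ acts invertibly on $M$. The successive lifts define a map to $\lim_nA_{\leq n}=A$.
\end{proof}

\begin{Prop}\label{prop:recognition}
Let $A$ be an $\E\infty$-ring with $\pi_*A=\Z[y]$, $|y|=4$, and let $f\colon A\to\kotop[1/2]$ be an $\E1$-map with $f(y)=\beta_4/2$. Then there is a Cartesian square of $\E1$-rings
\[\begin{tikzcd}
A\arrow[r,"f"]\arrow[d,"g"'] & \kotop[1/2]\arrow[d,"\ch"]\\
\HH\Z_{(2)}[t^4]\arrow[r] & \HH\Q[t^4]
\end{tikzcd}\]
in which $g(y)=t^4$ and the bottom map is induced by $\Z_{(2)}\subseteq\Q$.
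\end{Prop}
\begin{proof}
Lemma \ref{lem:unit} gives an $\E1$-map $\HH\Z\to A_{(2)}$, and $y$ gives an $\E1$-map $\Sph[t^4]\to A_{(2)}$. Since $A_{(2)}$ is an $\E\infty$-ring, its multiplication is a map of $\E1$-rings. We obtain an $\E1$-map
\[\HH\Z[t^4]=\HH\Z\wedge\Sph[t^4]\longrightarrow A_{(2)}\wedge A_{(2)}\longrightarrow A_{(2)}\]
sending $t^4$ to $y$. By inspection of homotopy rings, it localizes to an equivalence $\HH\Z_{(2)}[t^4]\simeq A_{(2)}$. Let $g$ be the map $A\to A_{(2)}$ followed by the inverse equivalence.

Both composites $A\to\HH\Q[t^4]$ send $y$ to $t^4$, so they are homotopic as $\E1$-maps by Lemma \ref{lem:rational}. Choose a homotopy. In each degree $4i\geq0$, the resulting square induces the exact sequence
\[0\longrightarrow\Z\longrightarrow\Z[1/2]\oplus\Z_{(2)}\longrightarrow\Q\longrightarrow0,\]
and all other homotopy groups vanish. The square is thus Cartesian in spectra, and hence in $\E1$-rings.
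\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
The homotopy ring is given by Proposition \ref{prop:ring}. By \ref{F:top}, the $\E\infty$-map
\[\theta=\psi^2\circ\tau_\R^{-1}\colon\LR_{\geq0}[1/2]\longrightarrow\kotop[1/2]\]
sends $b$ to $\beta_4/2$. Since $\varphi(x)=b$, we may apply Proposition \ref{prop:recognition} with $A=R$, $y=x$ and $f=\theta\circ\varphi$.
\end{proof}

\subsection{Comparison with the L-theory of $\R$}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Apply Proposition \ref{prop:recognition} with $A=\LR_{\geq0}$, $y=b$, and $f$ the localization away from $2$ followed by $\theta$. Then $\LR_{\geq0}$ and $R$ are pullbacks of the same diagram of $\E1$-rings, so they are equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARO} A.~Ananyevskiy, O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, \emph{On very effective hermitian K-theory}, Math. Z. 294 (2020).

\bibitem{Bac17} T.~Bachmann, \emph{The generalized slices of Hermitian K-theory}, J. Topol. 10 (2017).

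\bibitem{Bac18} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).

\bibitem{BH} T.~Bachmann and M.~J.~Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{Ban} J.~Bannwart, \emph{The real Betti realization of very effective Hermitian K-theory}, arXiv:2610.20688.

\bibitem{Ban2} J.~Bannwart, \emph{The real and complex Betti realizations of motivic multiplicative Thom spectra}, arXiv:2505.07297.

\bibitem{CHN} B.~Calm\`es, Y.~Harpaz and D.~Nardin, \emph{A motivic spectrum representing hermitian K-theory}, arXiv:2402.15136.

\bibitem{Dav} J.~M.~Davies, \emph{Constructing and calculating Adams operations on dualisable topological modular forms}, arXiv:2104.13407.

\bibitem{DS} D.~Dugger and B.~Shipley, \emph{Postnikov extensions of ring spectra}, Algebr. Geom. Topol. 6 (2006).

\bibitem{GRSO} J.~J.~Guti\'errez, O.~R\"ondigs, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Motivic slices and coloured operads}, J. Topol. 5 (2012).

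\bibitem{HLN} F.~Hebestreit, M.~Land and T.~Nikolaus, \emph{On the homotopy type of L-spectra of the integers}, J. Topol. 14 (2021).

\bibitem{HHR} M.~A.~Hill, M.~J.~Hopkins and D.~C.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

\bibitem{KRO} H.~Kolderup, O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, \emph{Hermitian K-theory and Milnor--Witt motivic cohomology over $\Z$}, arXiv:2509.16404.

\bibitem{LNS} M.~Land, T.~Nikolaus and M.~Schlichting, \emph{L-theory of $C^*$-algebras}, Proc. Lond. Math. Soc. 127 (2023).

\bibitem{Laz} A.~Lazarev, \emph{Homotopy theory of $A_\infty$ ring spectra and applications to $MU$-modules}, K-Theory 24 (2001).

\bibitem{LM} A.~Lindenstrauss and I.~Madsen, \emph{Topological Hochschild homology of number rings}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Mor} F.~Morel, \emph{An introduction to $\mathbb{A}^1$-homotopy theory}, ICTP Lect. Notes XV (2004).

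\bibitem{SO} M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Motivic twisted K-theory}, Algebr. Geom. Topol. 12 (2012).

\bibitem{TW} L.~Taylor and B.~Williams, \emph{Surgery spaces: formulae and structure}, Lecture Notes in Math. 741, Springer (1979).

\bibitem{Voe} V.~Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003).

\end{thebibliography}

\end{document}
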